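\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\m}{\boldsymbol}
\newcommand{\ee}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\T}{^{\rm T}}
\newcommand{\hN}{^{(N)}}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\vth}{{\boldsymbol\vartheta}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vb}{\vspace{3.2mm}}

\title[A short proof of the CLT for modulated infinite-server queues]
{A short proof of the central limit theorem for\\ Markov-modulated infinite-server queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the central limit theorems of Blom, De Turck and Mandjes for an infinite-server queue whose arrival and service rates are driven by a finite Markov chain. The arrivals are accelerated by a factor $N$ and the chain by a factor $N^\alpha$. Given the chain, the queue content is Poisson, and its parameter divided by $N$ is a bounded solution of a linear differential equation. Dynkin's formula gives one estimate for the characteristic function of this parameter, from which we obtain both the law of large numbers and the central limit theorem. The argument treats the two service mechanisms and all $\alpha>0$ at once. Its error bound is uniform in time, so that the stationary case needs no separate analysis.
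\end{abstract}

\maketitle

\section{Introduction}

In a Markov-modulated infinite-server queue every job is served from the moment it arrives, and the arrival and service rates are set by an autonomous Markov chain, the {\it background process}. The service rate of a job may follow the current background state (Model~{\sc i}), or it may be fixed by the state at the job's arrival (Model~{\sc ii}). In either model the number of jobs present has a distribution that is rarely available in closed form, which makes Normal approximations useful.

Blom, De Turck and Mandjes \cite{BTM} found these approximations. If the arrival rates are multiplied by $N$ and the background transition rates by $N^\alpha$, then the number of jobs has Gaussian fluctuations of order $N^\gamma$, where $\gamma=\max\{1-\alpha/2,1/2\}$. For $\alpha>1$ the fluctuations come from the Poisson noise, for $\alpha<1$ they come from the background process, and for $\alpha=1$ both sources contribute. This central limit theorem ({\sc clt}) holds for both models, at finite times and in stationarity.

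\vb

{\it Contribution.} We prove all the {\sc clt}\,s of \cite{BTM} from a single estimate, Lemma~\ref{lem:key}. It concerns the integral of a centered function of the background state, where the function may itself depend on the past of the background process. Its proof consists of one matrix identity and Dynkin's formula. Apart from that formula we use only basic properties of Poisson processes and L\'evy's continuity theorem. The resulting Thm.~\ref{thm:main} bounds the error in the characteristic function by a multiple of $N^{-\min\{\alpha,1\}/2}$, uniformly in time and in the initial background state.

\vb

{\it Relation to previous work.} We know of three earlier approaches. The proof in \cite{BTM} expands systems of partial differential equations for generating functions, derives limiting equations for the mean behavior and for the fluctuations in each model, and shows by the method of characteristics that these have unique solutions.

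The second approach is based on the martingale {\sc clt}. It was developed in \cite{ABMTT} for equal service rates, in \cite{BTM2} for Models {\sc i} and {\sc ii}, and in \cite{JMTW} for networks. To handle modulated service rates, \cite{BTM2} adds a limit theorem for integrals with random integrands from \cite{HJMST}, and \cite{JMTW} adds a comparison with an auxiliary process and a continuous-mapping argument. These papers prove convergence of processes, which we do not. Their limit theorems concern finite time intervals, and passing from there to the stationary law requires an interchange of limits.

The third approach, due to Arapostathis, Pang and Zheng \cite{APZ}, treats the stationary law directly, for a large class of modulated birth-death processes that contains Model~{\sc i}. It combines Lyapunov functions, a comparison of generators, and gradient estimates for the Poisson equation of a diffusion. The rate $N^{-\min\{\alpha,1\}/2}$ already appears there, for a wide class of test functions.

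The ingredients of our proof have precedents. The conditional Poisson law is found in D'Auria \cite{DAURIA}, and is used in \cite{BTM} to compute variances. Liu, Honnappa, Tindel and Yip \cite{LHTY} condition on the environment to separate the two sources of noise in queues with Cox arrivals, taking a functional {\sc clt} for the environment as a hypothesis. Writing Model~{\sc ii} as a multiclass Model~{\sc i} is an idea from \cite{JMTW}. Gaussian fluctuations of differential equations with rapidly varying random coefficients go back to Khasminskii \cite{KHAS}; see \cite{HJMST,PTW} for Markov switching. Lemma~\ref{lem:key} is an instance of the perturbed test function method \cite{KUSH}. Its test vector is a truncated eigenvector expansion in the manner of Nagaev \cite{NAG}, and compensating a complex exponential by a random variance is familiar from proofs of the martingale {\sc clt} \cite{BROWN}. What we add is the way these are combined. The test function is applied to the Poisson parameter and not to the queue, so that every quantity to be estimated is bounded.

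\vb

{\it Organization.} Section~\ref{sec:model} sets up a multiclass queue that contains both models. Section~\ref{sec:proof} proves the {\sc clt} for this queue. The results for Models {\sc i} and {\sc ii} are read off in Sections~\ref{sec:I} and~\ref{sec:II}, and Section~\ref{sec:time} treats several time epochs jointly. Section~\ref{sec:disc} concludes.

\section{Model and preliminaries}\label{sec:model}

\subsection{The model and its scaling}
Let $Q=(q_{j\ell})_{j,\ell=1}^d$ be an irreducible transition rate matrix with invariant distribution $\bpi$. Vectors are columns and are printed in bold, $\m 1$ is the all-ones vector, and $\ii$ is the imaginary unit.

\vb

{\it Model.} There are $m$ classes of jobs. While the background process $J$ is in state $j$, jobs of class $k$ arrive at Poisson rate $\lambda_{jk}\ge0$, and each class-$k$ job present leaves at rate $\mu_{jk}>0$, independently of the others. The models of \cite{BTM}, with arrival rates $\lambda_j\ge0$ and mean service times $1/\mu_j$, are the following two cases.
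\begin{itemize}
\item Model {\sc i}: $m=1$, $\lambda_{j1}=\lambda_j$ and $\mu_{j1}=\mu_j$.
\item Model {\sc ii}: $m=d$, $\lambda_{jk}=\lambda_k1_{\{j=k\}}$ and $\mu_{jk}=\mu_k$. The class of a job is the background state at its arrival.
\end{itemize}
We write $\bar\lambda_k:=\sum_j\pi_j\lambda_{jk}$ and $\bar\mu_k:=\sum_j\pi_j\mu_{jk}$, and put
\[
\vr_k(t):=\frac{\bar\lambda_k}{\bar\mu_k}\left(1-e^{-\bar\mu_kt}\right),\qquad 0\le t\le\infty .
\]

{\it Scaling.} Fix $\alpha>0$. For $N\ge1$ we replace $\lambda_{jk}$ by $N\lambda_{jk}$ and $Q$ by $nQ$, where $n:=N^\alpha$. The queue starts empty, and $J(0)$ has an arbitrary distribution. Let $\m M\hN(t)$ be the vector of the numbers of jobs of each class at time $t$, and let $\m M\hN(\infty)$ be its stationary version. With $\gamma:=\max\{1-\alpha/2,1/2\}$, we study
\[
\m X\hN(t):=\frac{\m M\hN(t)-N\m\vr(t)}{N^\gamma}
=\omega\left(\frac{\m M\hN(t)}{N}-\m\vr(t)\right),\qquad \omega:=N^{1-\gamma}.
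\]
The three regimes of $\alpha$ enter only through the relation $\omega^2=\min\{N,n\}$. In particular, as $N\to\infty$,
\begin{equation}\label{eq:weights}
\omega\to\infty,\qquad \omega^2/n\to1_{\{\alpha\le1\}},\qquad \omega^2/N\to1_{\{\alpha\ge1\}}.
\end{equation}

Throughout, $O(x)$ denotes a quantity whose norm is at most a deterministic constant times $x$. The constant may depend on the unscaled parameters and on the argument $\vth$ of the characteristic function. It never depends on $N$, on time, or on the law of $J(0)$.

\subsection{Conditioning on the background process}\label{sec:cond}
Given the path of $J$, the arrivals of the different classes form independent Poisson processes. A class-$k$ job that arrives at time $s$ is still present at time $t$ with probability $\exp(-\int_s^t\mu_{J(r)k}\,\dd r)$, independently of the other jobs. By the marking theorem \cite{KING}, the entries of $\m M\hN(t)$ are therefore conditionally independent Poisson variables with means $NY_k(t)$, where
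\[
Y_k(t):=\int_0^t\lambda_{J(s)k}\exp\left(-\int_s^t\mu_{J(r)k}\,\dd r\right)\dd s .
\]
Put $c:=\min_{j,k}\mu_{jk}$ and $L:=1+\max_{j,k}\lambda_{jk}/c$. Both $Y_k$ and $\vr_k$ start at $0$ and stay in $[0,L]$, and away from the jumps of $J$ we have
\begin{equation}\label{eq:ode}
Y_k'(s)=\lambda_{J(s)k}-\mu_{J(s)k}Y_k(s),\qquad \vr_k'(s)=\bar\lambda_k-\bar\mu_k\vr_k(s).
\end{equation}

To obtain the stationary queue, take $J$ stationary and run the system on the whole real line. The number of jobs present at time $0$ is finite, because its mean is at most $mNL$. Counting only the jobs that arrived after time $-t$ gives a copy of $\m M\hN(t)$, which increases to $\m M\hN(\infty)$ as $t\to\infty$. Hence, for fixed $N$ and $J(0)$ distributed as $\bpi$,
\begin{equation}\label{eq:stat}
\m X\hN(t)\to\m X\hN(\infty)\quad\text{in distribution, as }t\to\infty.
\end{equation}

\subsection{The deviation matrix}
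Let $\Pi:=\m1\bpi\T$. The deviation matrix \cite{CS} is $D:=\int_0^\infty(e^{Qs}-\Pi)\,\dd s$. Directly from this definition,
\[
QD=\Pi-I,\qquad D\m1=\m0,\qquad \bpi\T D=\m0\T .
\]
For $\m x\in\mathbb R^d$ define
\[
U(\m x):=\bpi\T\diag(\m x)D\m x=\tfrac12\,\m x\T\bar D\m x,\qquad
\bar D:=\diag(\bpi)D+D\T\diag(\bpi).
\]
Since $\bar D\m1=\m0$, adding a multiple of $\m1$ to $\m x$ does not change $U(\m x)$.

Finally, let $\m h_k(y)\in\mathbb R^d$ have entries $\lambda_{jk}-\mu_{jk}y$, and define the symmetric $m\times m$ matrix $V(t)$, for $0\le t\le\infty$, by
\begin{equation}\label{eq:V}
[V(t)]_{k\ell}:=\int_0^te^{-(\bar\mu_k+\bar\mu_\ell)s}\,
\m h_k(\vr_k(t-s))\T\bar D\,\m h_\ell(\vr_\ell(t-s))\,\dd s .
\end{equation}
By dominated convergence, $V(t)\to V(\infty)$ as $t\to\infty$.

\section{Proof of the {\sc clt}}\label{sec:proof}

The proof has three steps.
\begin{enumerate}[(a)]
\item We show that a compensated complex exponential of an integral along the path of $J$ has mean close to $1$, for all frequencies $w\le\sqrt n$.
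\item We write $\m Y(t)-\m\vr(t)$ as such an integral. Taking $w=1$ gives the law of large numbers.
\item Taking $w=\omega$ gives the {\sc clt}, because by (b) the compensator is almost deterministic.
\end{enumerate}

\subsection{The basic estimate}
We use Dynkin's formula in the following form. Let $\m f(s)\in\mathbb C^d$ be adapted to $J$ and have Lipschitz paths, with $\m f$ and $\m f'$ bounded. Then
\begin{equation}\label{eq:dynkin}
\ee f_{J(t)}(t)-\ee f_{J(0)}(0)=\ee\int_0^t\big[\m f'(s)+nQ\m f(s)\big]_{J(s)}\,\dd s .
\end{equation}
The first term in the integrand is the change between jumps. The second is the expected change at jumps, since $\m f$ is predictable and $J$ jumps from $j$ to $\ell$ at rate $nq_{j\ell}$.

\begin{lem}\label{lem:key}
Let $t<\infty$, and let $\m a(s)\in\mathbb R^d$, for $0\le s\le t$, be adapted to $J$ and have Lipschitz paths. Assume that $\bpi\T\m a(s)=0$, and that $\m a(s)$ and $\m a'(s)$ are $O(e^{-c(t-s)})$. For $0\le w\le\sqrt n$ define
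\[
\Phi_w(s):=\exp\left(\ii w\int_0^sa_{J(r)}(r)\,\dd r+\frac{w^2}{n}\int_0^sU(\m a(r))\,\dd r\right).
\]
Then, uniformly in $w$, we have $\Phi_w(s)=O(1)$ and $\ee\,\Phi_w(t)=1+O(w/n)$.
\end{lem}

\begin{proof}
The first claim holds because $w^2\le n$ and $\int_0^t|U(\m a(r))|\,\dd r=O(1)$. For the second, put $\ve:=w/n$, so that $\ve\le1$ and $n\ve^2\le1$. Suppressing the argument $s$, let
\[
A:=\diag(\m a),\qquad \m v:=\m1+\ii\ve D\m a-\ve^2DAD\m a .
\]
Both $\m v-\m1$ and $\m v'$ are $O(\ve e^{-c(t-s)})$. From $QD=\Pi-I$, $\Pi\m a=\m0$ and $\Pi AD\m a=U(\m a)\m1$ we get
\begin{align*}
Q\m v&=-\ii\ve\m a+\ve^2AD\m a-\ve^2U(\m a)\m1,\\
\ii\ve A\m v&=\phantom{-}\ii\ve\m a-\ve^2AD\m a-\ii\ve^3ADAD\m a .
\end{align*}
Adding these two lines and the vector $\ve^2U(\m a)\m v$ gives
\[
\m r:=\big(Q+\ii\ve A+\ve^2U(\m a)I\big)\m v
=\ve^2U(\m a)(\m v-\m1)-\ii\ve^3ADAD\m a=O(\ve^3e^{-c(t-s)}).
\]
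Now apply \eqref{eq:dynkin} to $\m f=\Phi_w\m v$. As $\Phi_w'=n(\ii\ve a_J+\ve^2U(\m a))\Phi_w$, we find
\[
\ee\big[\Phi_w(t)\,v_{J(t)}(t)\big]-\ee\,v_{J(0)}(0)
=\ee\int_0^t\Phi_w(s)\big[\m v'(s)+n\m r(s)\big]_{J(s)}\,\dd s .
\]
The integrand is $O(\ve e^{-c(t-s)})$, so the right-hand side is $O(\ve)$. The left-hand side equals $\ee\,\Phi_w(t)-1+O(\ve)$.
\end{proof}

\subsection{Law of large numbers}
Fix $t<\infty$ and $\vth\in\mathbb R^m$. For $0\le s\le t$ define
\[
\m g(s,\m y):=\sum_{k=1}^m\vt_ke^{-\bar\mu_k(t-s)}\m h_k(y_k),\qquad
\m a(s):=(I-\Pi)\,\m g(s,\m Y(s)).
\]
Since $\m Y$ and $\m Y'$ are bounded and $\bar\mu_k\ge c$, this $\m a$ satisfies the assumptions of Lemma~\ref{lem:key}. By \eqref{eq:ode},
\[
(Y_k-\vr_k)'+\bar\mu_k(Y_k-\vr_k)=(\lambda_{Jk}-\bar\lambda_k)-(\mu_{Jk}-\bar\mu_k)Y_k
=\big[(I-\Pi)\m h_k(Y_k)\big]_J .
\]
We multiply by $\vt_ke^{-\bar\mu_k(t-s)}$, sum over $k$ and integrate, to obtain
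\begin{equation}\label{eq:duhamel}
\vth\T(\m Y(t)-\m\vr(t))=\int_0^ta_{J(s)}(s)\,\dd s .
\end{equation}
For this choice of $\m a$ we therefore have
\begin{equation}\label{eq:Phi}
\Phi_w(t)=\exp\left(\ii w\,\vth\T(\m Y(t)-\m\vr(t))+\frac{w^2}{n}\int_0^tU(\m g(s,\m Y(s)))\,\dd s\right).
\end{equation}

\begin{lem}\label{lem:lln}
For $0\le t<\infty$ we have $\ee\,|\m Y(t)-\m\vr(t)|^2=O(1/n)$.
\end{lem}

\begin{proof}
Take $w=1$, and let $\vth$ be the $k$-th unit vector divided by $L$. Then $Z:=\vth\T(\m Y(t)-\m\vr(t))$ lies in $[-1,1]$, and $\Phi_1(t)=e^{\ii Z}+O(1/n)$ by \eqref{eq:Phi}. Lemma~\ref{lem:key} now gives $\ee Z^2\le3\,\ee(1-\cos Z)=O(1/n)$.
\end{proof}

\subsection{Central limit theorem}

\begin{thm}\label{thm:main}
Let $C\hN(t):=(\omega^2/n)\,V(t)+(\omega^2/N)\diag(\m\vr(t))$. For every $\vth\in\mathbb R^m$, uniformly in $0\le t\le\infty$,
\begin{equation}\label{eq:main}
\ee\exp\big(\ii\vth\T\m X\hN(t)\big)=\exp\big(-\tfrac12\vth\T C\hN(t)\vth\big)+O(1/\omega).
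\end{equation}
Consequently, for every $t\in[0,\infty]$, the vector $\m X\hN(t)$ converges in distribution as $N\to\infty$ to a centered Normal vector with covariance matrix
\[
C(t):=V(t)\,1_{\{\alpha\le1\}}+\diag(\m\vr(t))\,1_{\{\alpha\ge1\}} .
\]
\end{thm}

\begin{proof}
First let $t<\infty$. For a path $\m y$ with values in $[0,L]^m$, put
\[
R(\m y):=\frac{\omega^2}{n}\int_0^tU(\m g(s,\m y(s)))\,\dd s+\frac{\omega^2}{2N}\sum_{k=1}^m\vt_k^2\,y_k(t).
\]
Then $R(\m y)=O(1)$, and $R(\m\vr)=\frac12\vth\T C\hN(t)\vth$ by \eqref{eq:V}. On $[0,L]^m$ the function $U(\m g(s,\cdot))$ has Lipschitz constant $O(e^{-c(t-s)})$. Hence Lemma~\ref{lem:lln} gives
\begin{equation}\label{eq:R}
\ee\,|R(\m Y)-R(\m\vr)|=O(1/\sqrt n)=O(1/\omega).
\end{equation}
Next we use the conditional Poisson law, expand $e^{\ii\vt_k\omega/N}$ to second order, and insert \eqref{eq:Phi}:
\begin{align*}
\ee\big[e^{\ii\vth\T\m X\hN(t)}\,\big|\,J\big]
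&=\exp\Big(N\sum_{k}Y_k(t)\big(e^{\ii\vt_k\omega/N}-1\big)-\ii\omega\,\vth\T\m\vr(t)\Big)\\
&=\exp\Big(\ii\omega\,\vth\T(\m Y(t)-\m\vr(t))-\frac{\omega^2}{2N}\sum_k\vt_k^2Y_k(t)+O(\omega^3/N^2)\Big)\\
&=\Phi_\omega(t)\,e^{-R(\m Y)}+O(1/\omega).
\end{align*}
The last step uses $\omega^2\le N$. Take expectations. Since $\Phi_\omega$ and $R$ are bounded, \eqref{eq:R} allows us to replace $R(\m Y)$ by $R(\m\vr)$ at a cost of $O(1/\omega)$. Since $\omega^2\le n$, Lemma~\ref{lem:key} gives $\ee\,\Phi_\omega(t)=1+O(1/\omega)$. This proves \eqref{eq:main} for $t<\infty$.

The error bound does not depend on $t$. Letting $t\to\infty$ with $N$ fixed, and using \eqref{eq:stat}, we obtain \eqref{eq:main} for $t=\infty$. The last assertion follows from \eqref{eq:weights} and L\'evy's continuity theorem.
\end{proof}

As $\omega\to\infty$, the theorem also shows that $\m M\hN(t)/N\to\m\vr(t)$ in probability, for every $t\in[0,\infty]$.

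\section{Model {\sc i}: transient and stationary limits}\label{sec:I}

Let $\Lambda$ and $\M$ be the diagonal matrices with entries $\lambda_j$ and $\mu_j$, and let $\lambda_\infty:=\bpi\T\Lambda\m1$ and $\mu_\infty:=\bpi\T\M\m1$. There is a single class, with $\vr(t)=(\lambda_\infty/\mu_\infty)(1-e^{-\mu_\infty t})$. The next statement is \cite[Thm.~2]{BTM}; we follow the numbering of the arXiv version.

\begin{cor}\label{cor:I}
In Model {\sc i}, for every $t\in[0,\infty]$, the variable $(M\hN(t)-N\vr(t))/N^\gamma$ converges in distribution to a centered Normal variable with variance
\[
\sigma^2(t):=V(t)\,1_{\{\alpha\le1\}}+\vr(t)\,1_{\{\alpha\ge1\}},
\]
where
\begin{align*}
V(t)&=2\int_0^te^{-2\mu_\infty(t-s)}\,\bpi\T(\Lambda-\vr(s)\M)D(\Lambda-\vr(s)\M)\m1\,\dd s\qquad(t<\infty),\\
V(\infty)&=\mu_\infty^{-1}\,\bpi\T(\Lambda-\vr(\infty)\M)D(\Lambda-\vr(\infty)\M)\m1 .
\end{align*}
\end{cor}

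\begin{proof}
Apply Thm.~\ref{thm:main} with $m=1$ and $\m h_1(y)=(\Lambda-y\M)\m1$.
\end{proof}

If all service rates equal $\mu$, then $\m h_1(y)$ differs from $\m\lambda:=\Lambda\m1$ by a multiple of $\m1$. In that case
\begin{equation}\label{eq:equal}
V(t)=\frac{1-e^{-2\mu t}}{\mu}\,U(\m\lambda),\qquad U(\m\lambda)=\bpi\T\Lambda D\Lambda\m1,
\end{equation}
and we recover \cite[Thm.~1 and Cor.~1]{BTM}.

\section{Model {\sc ii}: transient and stationary limits}\label{sec:II}

Now there are $d$ classes, with $\vr_k(t)=(\pi_k\lambda_k/\mu_k)(1-e^{-\mu_kt})$. The next statement is \cite[Thm.~3 and Cor.~2]{BTM}.

\begin{cor}\label{cor:II}
In Model {\sc ii}, for every $t\in[0,\infty]$, the vector $(\m M\hN(t)-N\m\vr(t))/N^\gamma$ converges in distribution to a centered Normal vector with covariances
\[
[C(t)]_{k\ell}=\frac{\lambda_k\lambda_\ell\,(\pi_kD_{k\ell}+\pi_\ell D_{\ell k})}{\mu_k+\mu_\ell}
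\big(1-e^{-(\mu_k+\mu_\ell)t}\big)1_{\{\alpha\le1\}}
+\vr_k(t)\,1_{\{k=\ell\}}1_{\{\alpha\ge1\}} .
\]
The total number of jobs, centered by $N\sum_k\vr_k(t)$ and divided by $N^\gamma$, converges in distribution to a centered Normal variable with variance $\m1\T C(t)\m1$.
\end{cor}

\begin{proof}
Here $\bar\mu_k=\mu_k$ and $\m h_k(y)=\lambda_k\m e_k-\mu_ky\,\m1$, with $\m e_k$ the $k$-th unit vector. As $\bar D\m1=\m0$, the integrand in \eqref{eq:V} equals $e^{-(\mu_k+\mu_\ell)s}\lambda_k\lambda_\ell\bar D_{k\ell}$. Apply Thm.~\ref{thm:main}, and sum the entries for the last claim.
\end{proof}

\section{Joint limits across time}\label{sec:time}

The remaining result of \cite{BTM}, its Thm.~4, concerns the queue at several epochs when all service rates equal $\mu$. We take $m=1$, so that $\sigma^2(t)$ is given by Cor.~\ref{cor:I} and \eqref{eq:equal}.

\begin{thm}\label{thm:time}
Let $\mu_j=\mu$ for all $j$, and fix $0\le t_1\le\cdots\le t_K<\infty$. As $N\to\infty$, the vector $(X\hN(t_1),\ldots,X\hN(t_K))$ converges in distribution to a centered Normal vector whose $(k,\ell)$-th covariance is $e^{-\mu|t_k-t_\ell|}\,\sigma^2(t_k\wedge t_\ell)$.
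\end{thm}

\begin{proof}
Fix $\vth\in\mathbb R^K$. Given $J$, the pairs of arrival and departure times form a Poisson process; let $\nu$ be its mean measure. The pairs that correspond to a job present at both $t_k$ and $t_\ell$ have measure $Ne^{-\mu|t_k-t_\ell|}Y(t_k\wedge t_\ell)$. The variable $\sum_k\vt_kM\hN(t_k)$ is the sum over all jobs of $F:=\sum_k\vt_k1_{\{\text{present at }t_k\}}$, and $\int|F|^3\,\dd\nu=O(N)$. By Campbell's formula \cite{KING}, the conditional characteristic function of this sum at $\omega/N$ is $\exp\int(e^{\ii\omega F/N}-1)\,\dd\nu$. Expanding to second order as before,
\[
\ee\big[e^{\ii\sum_k\vt_kX\hN(t_k)}\,\big|\,J\big]
=\exp\Big(\ii\omega S-\frac{\omega^2}{2N}\sum_{k,\ell}\vt_k\vt_\ell\,e^{-\mu|t_k-t_\ell|}\,Y(t_k\wedge t_\ell)\Big)+O(1/\omega),
\]
where $S:=\sum_k\vt_k(Y(t_k)-\vr(t_k))$. By Lemma~\ref{lem:lln}, replacing $Y$ by $\vr$ in the double sum changes the expectation by $O(1/\omega)$.

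It remains to evaluate $\ee\,e^{\ii\omega S}$. By \eqref{eq:duhamel} we have $S=\int_0^{t_K}a_{J(s)}(s)\,\dd s$, with
\[
\m a(s):=b(s)(\m\lambda-\lambda_\infty\m1),\qquad b(s):=\sum_{k:\,t_k\ge s}\vt_ke^{-\mu(t_k-s)} .
\]
This $\m a$ is deterministic, and it satisfies the assumptions of Lemma~\ref{lem:key} on each of the intervals between $0,t_1,\ldots,t_K$. Split the corresponding $\Phi_\omega(t_K)$ into one factor for each interval. The lemma holds for every initial state. By the Markov property, each factor is thus bounded and has conditional mean $1+O(1/\omega)$ given the path of $J$ up to the start of its interval. Conditioning successively gives $\ee\,\Phi_\omega(t_K)=1+O(1/\omega)$, that is,
\[
\ee\,e^{\ii\omega S}=\exp\Big(-\frac{\omega^2}{n}\,U(\m\lambda)\int_0^{t_K}b(s)^2\,\dd s\Big)+O(1/\omega).
\]
By \eqref{eq:equal},
\[
U(\m\lambda)\int_0^{t_K}b(s)^2\,\dd s=\frac12\sum_{k,\ell}\vt_k\vt_\ell\,e^{-\mu|t_k-t_\ell|}\,V(t_k\wedge t_\ell).
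\]
The claim now follows from \eqref{eq:weights} and L\'evy's continuity theorem.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:disc}

Three features keep the proof short. First, conditioning on $J$ replaces the queue by the process $\m Y$, which is bounded and has a bounded derivative. No moment bounds, truncations or tightness arguments are then needed. Second, Lemma~\ref{lem:key} allows the integrand to depend on the past. The modulated service rates of Model~{\sc i} are absorbed into the exact identity \eqref{eq:duhamel}, and the same lemma supplies the law of large numbers that identifies the variance. Third, the errors made at time $s$ are discounted by $e^{-c(t-s)}$. This makes the bound uniform in $t$, which justifies the interchange of the limits $N\to\infty$ and $t\to\infty$.

The estimate \eqref{eq:main} retains both contributions to the variance, as does the two-term approximation studied numerically in \cite[Section~7]{BTM}. The smaller contribution has weight $N^{-|1-\alpha|}$, which is of larger order than our error bound when $2/3<\alpha<3/2$. The bound concerns characteristic functions at a fixed argument, and we have not tried to turn it into a bound on distribution functions. For convergence at the process level, which is not part of the theorems of \cite{BTM}, we refer to \cite{ABMTT,BTM2,JMTW}.

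\end{document}
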